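# Bits through ARQs under Arbitrarily Varying Interference

Claude

*Autonomous unpublished manuscript*

### Abstract

A cognitive radio that overhears the ACK/NAK feedback (ARQs) of a primary system can use it to protect the primary's packet rate. Eswaran, Gastpar and Ramchandran found the capacity of such a radio, the rate-interference budget (RIB) function, for time-invariant interference, and gave a lower bound otherwise. Here the RIB function is determined for every interference sequence. Outside one degenerate case, no single strategy attains it on all sequences. A single strategy, which knows nothing about the interference, is nevertheless optimal in two senses. On individual sequences, it attains the largest rate that can be guaranteed from the empirical distribution of length-$m$ blocks, for all $m$ at once. On every stationary ergodic interference process, it attains the capacity available to a designer who knows the law of the process. The strategy readapts its codebook periodically, with a period chosen at random.

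## I. INTRODUCTION

A device that borrows spectrum from a legacy system has to limit a harm that it cannot measure directly. Its interference is felt at someone else's receiver, and it changes as terminals move and channels fade. When the legacy system, or primary, acknowledges its packets, each acknowledgment reveals a little about that interference.

Eswaran, Gastpar and Ramchandran [1] built an information-theoretic model on this observation; see also [2]. The cognitive radio's input determines the primary's erasure probability, and the primary must keep a packet rate $R_{\rm p}$. For time-invariant erasure probabilities, they found the radio's capacity. For time-varying ones, they proved the lower bound $(1-R_{\rm p}/(1-\epsilon_0))C^*$, where $C^*$ is the unconstrained capacity and $\epsilon_0$ is the erasure probability under silence. They left open whether readapting the codebook could do better [1, Sec. VI-C]. To our knowledge, the time-varying problem has remained unsolved. It is the subject of this paper.

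Two other lines of work are close. The first concerns communication with feedback over individual channel sequences [3], [4]. Lomnitz and Feder [4] attain the capacity of the time-averaged channel and show that it is the best rate that ignores the order of the sequence. We borrow their criterion of optimality. In our problem it is the input constraint that varies, and the analogue of their answer is false. The second line is online learning under constraints. Mannor, Tsitsiklis and Yu [5] showed that the best reward in hindsight is generally unattainable, although its convex envelope is attainable. Later work studies competitive ratios [6] and comparators with restricted spending patterns [7]. There the rewards are given, whereas here they must be earned at a decoder that does not see the feedback.

The following example shows what is at stake.

*Example 1:* As in [1, Example 2], the radio has two transmit symbols, which are received perfectly, and a silent symbol, which produces a fair coin flip at its receiver. Silence never erases a primary packet. A transmit symbol in slot $i$ erases it with probability $c_i$. Let $R_{\rm p}=3/4$, and suppose that $c_i=1$ in one third of the slots and $c_i=0$ in the rest. The bound of [1] is $1/4$ bit per slot. The time-invariant formula, applied to the average interference, gives $3/4$.

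*Example 1, continued:* The true answer depends on how the harmful slots are arranged.

- If they recur with period three, the best rate is $11/12$.
- If they are placed independently at random, the best rate is $3/4$, although a radio that knew their positions would get $11/12$.
- If they are placed in the worst way, the best rate is $2/3$.

One strategy constructed below attains all three rates without being told which case holds.

Section II defines the problem and states the results. Section III presents two strategies, the *scheduled-codebook protocol* and the *random-scale protocol*. Section IV gives the matching converses. Section V works through examples, and Section VI discusses what remains open.

## II. PROBLEM SETUP AND MAIN RESULT

Alphabets are finite, logarithms are to base 2, and $|\cdot|$ applied to a vector or matrix is the Euclidean norm of its entries.

### A. Channel Model and Coding

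The radio has a discrete memoryless channel $\Gamma(y|x)$ from $\mathcal X$ to $\mathcal Y$, and $\mathcal X$ contains a silent symbol $x_{\rm off}$. Let $I(p)$ be the mutual information under input distribution $p$, and assume $C^*=\max_p I(p)>0$.

An *interference sequence* is $\epsilon=(\epsilon_1,\epsilon_2,\dots)$ with $\epsilon_i=(\epsilon_{x,i})_x\in[0,1]^{\mathcal X}$. Given the message, the past and $X_i=x$, the output $Y_i\sim\Gamma(\cdot|x)$ and the ARQ $A_i\in\{0,1\}$ are independent, and $\mathbb P(A_i=0)=\epsilon_{x,i}$. The primary's target is $R_{\rm p}\in(0,1)$, and its *surplus* is

$$S_k=\sum_{i=1}^k(A_i-R_{\rm p}).\tag{1}$$

A sequence has *margin* $\nu>0$ if

$$\epsilon_{x_{\rm off},i}\le 1-R_{\rm p}-\nu\quad\text{for all }i.\tag{2}$$

Every sequence below has some positive margin $\nu$, and we write $\Lambda=C^*/\nu$.

The message $W$ consists of $N=\lfloor nC_{\max}\rfloor$ uniform bits, where $C_{\max}=\log\min\{|\mathcal X|,|\mathcal Y|\}$. A code of blocklength $n$ has deterministic encoders $X_i=f_i(W,A^{i-1})$ and a decoder $\hat W(Y^n)$. Let $L_n$ be the length of the longest common prefix of $W$ and $\hat W$.

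A *strategy* consists of one code for each $n$. It is *valid* if for every $\nu>0$ there is a function $\beta_\nu(k)\to0$ such that

$$\mathbb P(S_k\le0)\le\beta_\nu(k)\tag{3}$$

for all $k\le n$ and all sequences of margin $\nu$. This is condition (12) of [1], in which the prefactor may depend on $k$.

A strategy *achieves* $R$ on $\epsilon$ if $\mathbb P(L_n<n(R-\delta))\to0$ for every $\delta>0$. As in [1], $R_{\rm IB}(\epsilon)$ is the supremum of those $R$ such that, for every $\delta>0$, some valid strategy has $\mathbb P(L_n<\lfloor n(R-\delta)\rfloor)\le\delta$ on $\epsilon$ for all large $n$. That strategy may be tailored to $\epsilon$, but it must protect the primary on every sequence.

The model of [1] also assumes that $\epsilon_{x_{\rm off},i}$ is a constant $\epsilon_0$, that all other $\epsilon_{x,i}$ exceed $\epsilon_0$, and that $\nu$ is known. Our strategies need none of this. Each of our converses uses validity only on the sequences to which it is applied, so the results hold in the narrower model as well.

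### B. Rate Functions

For $e\in[0,1]^{\mathcal X}$, let $G(p,e)=1-R_{\rm p}-\sum_xp(x)e_x$ be the expected surplus of one slot. The time-invariant capacity found in [1] is

$$C(e)=\max\{I(p):G(p,e)\ge0\}.\tag{4}$$

Our first rate function allows surplus to be saved for later use:

$$V(\epsilon^n)=\max\Big\{\frac1n\sum_{i=1}^nI(p_i):\ \sum_{i=1}^kG(p_i,\epsilon_i)\ge0\text{ for all }k\le n\Big\}.\tag{5}$$

Programs of this kind are familiar from directional water-filling [8].

The second rate function accounts for reactions to recent ARQs. A *code tree* $u$ of depth $m$ is a list of maps $u_i:\{0,1\}^{i-1}\to\mathcal X$, $i=1,\dots,m$, in the manner of Shannon strategies [9], [10]. Let $\mathcal U_m$ be the set of these trees. The *signature* of a block $b=(e_1,\dots,e_m)$ of erasure vectors is the channel from trees to ARQ strings that it induces:

$$\phi(b)(a|u)=\prod_{i=1}^m e_{x_i,i}^{\,1-a_i}(1-e_{x_i,i})^{a_i},\qquad x_i=u_i(a^{i-1}).\tag{6}$$

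Let $\mathcal Q_{m,\nu}$ be the convex hull of the signatures of blocks of margin $\nu$. It is compact.

A distribution $\pi$ on $\mathcal U_m$ and any channel $q$ from $\mathcal U_m$ to $\{0,1\}^m$ define a law for $(U,A^m,Y^m)$, namely

$$\pi(u)\,q(a|u)\prod_{i=1}^m\Gamma\big(y_i|u_i(a^{i-1})\big).\tag{7}$$

Under this law, put $I(\pi,q)=I(U;Y^m)/m$ and $G(\pi,q)=\mathbb E[S_m]/m$. The function $I$ is continuous, concave in $\pi$ and convex in $q$, with values in $[0,C^*]$. The function $G$ is affine in each argument, and $|G|\le1$. For $q\in\mathcal Q_{m,\nu}$, define

$$C_m(q)=\max\{I(\pi,q):G(\pi,q)\ge0\},\qquad \Psi(q,\lambda)=\max_\pi\,[I(\pi,q)+\lambda G(\pi,q)].\tag{8}$$

When $m=1$, we identify $q$ with an erasure vector, so that $C_1=C$.

Now cut $\epsilon^n$ into $B=\lfloor n/m\rfloor$ consecutive *$m$-blocks*, ignoring any remainder. For a group $\mathcal B$ of these blocks, let $q_{\mathcal B}$ be their average signature. Define

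$$F_m(\epsilon^n)=\min_{\mathcal P}\sum_{\mathcal B\in\mathcal P}\frac{|\mathcal B|}{B}\,C_m(q_{\mathcal B}),\tag{9}$$

where $\mathcal P$ ranges over all partitions of the $B$ blocks into groups. This quantity does not depend on the order of the blocks.

### C. Contributions

We first determine the RIB function.

*Proposition 1:* For every interference sequence,

$$R_{\rm IB}(\epsilon)=\liminf_{n\to\infty}V(\epsilon^n).\tag{10}$$

The main result describes what can be done when the sequence is unknown.

*Proposition 2:* There is one valid strategy, depending only on $\Gamma$ and $R_{\rm p}$, such that for all $m\ge1$ and $\nu,\delta>0$,

$$\sup_{\epsilon\text{ of margin }\nu}\mathbb P\big(L_n<n(F_m(\epsilon^n)-\delta)\big)\to0.\tag{11}$$

Conversely, fix any valid strategy and any $m,\nu,\delta$. For all large $n$, every $\epsilon^n$ of margin $\nu$ has a rearrangement of its $m$-blocks on which

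$$\mathbb E[L_n]\le n(F_m(\epsilon^n)+\delta).\tag{12}$$

Thus knowing the empirical distribution of the blocks in advance would not improve the guarantee. For a constant sequence, $F_1=C(e)$, and we recover [1, Proposition 2]. That result also extends to interference with memory.

*Proposition 3:* Let $\epsilon$ be a stationary ergodic process of margin $\nu$, independent of the message. Then

$$C_\infty=\lim_{m\to\infty}C_m\big(\mathbb E[\phi(\epsilon^m)]\big)\tag{13}$$

exists and equals the supremum over $m$. The strategy of Proposition 2 achieves $C_\infty$ on almost every realization. Every valid strategy, even one designed for this process, has $\limsup_n\mathbb E[L_n]/n\le C_\infty$.

Finally, we settle when one strategy can attain (10) everywhere. Let $C_{\rm d}(t)=\max\{I(p):1-p(x_{\rm off})\le t\}$ be the capacity under duty cycle $t$.

*Proposition 4:* Consider the sequences allowed in [1] with a given $\epsilon_0<1-R_{\rm p}$, and let $\rho=1-R_{\rm p}/(1-\epsilon_0)$. The strategy of Proposition 2 achieves $C_{\rm d}(\rho)$ on all of them, and no larger rate is achievable on all of them. A single valid strategy achieving $R_{\rm IB}(\epsilon)$ on each of them exists if and only if $C_{\rm d}(\rho)=C^*$.

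By concavity, $C_{\rm d}(\rho)\ge\rho C^*$, and the right side is the bound of [1, Proposition 1].

The achievability parts of Propositions 1, 2 and 3 are Theorems 1, 2 and 3 in Section III. The converses and Proposition 4 are proved in Section IV.

## III. ACHIEVABLE STRATEGIES

We design each protocol with two extra resources, shared randomness and a low-rate side channel. A common wrapper then removes both and enforces validity.

### A. Assisted Codes

In an *assisted code* of length $\ell$, the message has $\lfloor\ell C_{\max}\rfloor$ bits, and the two terminals share an independent random variable $Z$. After the last slot, the encoder hands the decoder an error-free *note* of fixed length, computed from $Z$, the message and the ARQs. We write $L$ for the length of the correctly decoded prefix and $D=\max_{0\le k\le\ell}(-S_k)$ for the *deficit*.

Take an assisted code of length $\ell=n-2w$ whose note has at most $s$ bits. The wrapper replaces $Z$ by an entry of a fixed list, indexed by the last $\lceil2\log n\rceil$ bits of $W$, and follows Table I.

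TABLE I. THE WRAPPER.

| Slots | Input | Purpose |
|---|---|---|
| $1,\dots,w$ | $x_{\rm off}$ | Build up surplus |
| $w+1,\dots,n-w$ (the *window*) | Assisted code | Send the message |
| Next $O(s+\log n)$ slots | Ordinary code for $\Gamma$ | Send the note and the list index |
| Remaining slots | $x_{\rm off}$ | Idle |

One rule, the *guard*, overrides the table:

$$X_k=x_{\rm off}\quad\text{if}\quad S_{k-1}<\sqrt k+1.\tag{14}$$

The guard is a variant of the threshold rule of [1]. The initial silence follows save-and-transmit coding [11], and the list comes from Ahlswede's elimination technique [12].

### B. Scheduled-Codebook Protocol

This protocol is tailored to a given sequence $\epsilon$. Take $w=\lceil n^{3/4}\rceil$ and $s=n^{2/3}$. Let $V'$ be the value of (5) for the window, attained by $p_1,\dots,p_\ell$.

The assisted code sends $\lfloor\ell V'-s\rfloor^+$ bits with a shared random codebook. All letters are independent, and those in position $i$ have distribution $p_i$. The decoder seeks the unique codeword whose information density

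$$\sum_i\log\frac{\Gamma(y_i|x_i)}{\sum_xp_i(x)\Gamma(y_i|x)}$$

exceeds $\ell V'-s/2$. The note is empty.

*Theorem 1:* The scheduled-codebook protocol is valid and achieves $\liminf_nV(\epsilon^n)$ on $\epsilon$.

*Proof:* There are three steps.

1) The guard makes the strategy valid. (Lemma 1)

2) The wrapper preserves the performance of an assisted code whose deficit is at most $s$. (Lemma 2)

3) With probability tending to one, the assisted code has $D\le s$ and $L\ge nV(\epsilon^n)-O(n^{3/4})$. (Lemma 3)

These lemmas are proved in Appendix I. ∎

### C. Random-Scale Protocol

When the sequence is unknown, it is natural to choose each frame's codebook from the ARQs of the preceding frame. For a fixed frame length this fails, since the interference may change at every frame boundary. However, a bounded sequence cannot fluctuate substantially on many time scales at once. This is the local repetition lemma of Feige, Koren and Tennenholtz [13]; see also Drucker [14]. We therefore choose the frame length at random.

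Fix $m\ge1$ and $\eta\in(0,1]$. Put $\alpha=\eta/(6+2C^*)$ and $d=2^m|\mathcal U_m|$. By uniform continuity, choose $\sigma>0$ such that, for all $\pi$ and all channels $q,q'$,

$$|q-q'|\le4\sigma\ \Longrightarrow\ |I(\pi,q)-I(\pi,q')|\le\alpha\ \text{ and }\ |G(\pi,q)-G(\pi,q')|\le\alpha.\tag{15}$$

Let $\kappa=\lceil(1+8d/\sigma^2)/\alpha^2\rceil$. The assisted code of length $\ell$ is as follows.

*1) Frames:* Let $K_0=\lceil\sqrt\ell\rceil$. Use the first $B$ of the $m$-blocks, where $B$ is the largest multiple of $K_0\kappa^\kappa$ not exceeding $\ell/m$, and be silent afterwards. Draw a shared $h$ uniformly from $\{0,\dots,\kappa-1\}$. A frame consists of $K=K_0\kappa^h$ consecutive blocks.

*2) Choosing the Codebook:* Before frame $j$, the encoder holds an estimate $\hat q_{j-1}$, where $\hat q_0$ has uniform rows. By a fixed rule it selects

$$\pi_j^*\in\operatorname{argmax}\{I(\pi,\hat q_{j-1}):G(\pi,\hat q_{j-1})\ge-\alpha\},\tag{16}$$

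or the silent tree if no $\pi$ is feasible. It then sets

$$\pi_j=(1-\alpha)\pi_j^*+\alpha\,\mathrm{Unif}(\mathcal U_m),\qquad k_j=\big\lfloor mK\,(I(\pi_j,\hat q_{j-1})-3\alpha)^+\big\rfloor.\tag{17}$$

The next $k_j$ message bits select a codeword of $K$ trees, and one tree is run in each block. The codebook has i.i.d. entries with distribution $\pi_j$. The variable $Z$ holds an independent codebook for each frame and each of the finitely many possible values of $(\pi_j,k_j)$.

*3) Estimation:* Let $N_j(u,a)$ count the blocks of frame $j$ with tree $u$ and ARQ string $a$. Normalizing the rows of $N_j$ gives $\hat q_j$, with empty rows taken uniform. Frame $j$ is *flagged* if $|\hat q_j-\hat q_{j-1}|>3\sigma$.

*4) Note and Decoding:* The note lists all the counts, followed by the message bits of the flagged frames. It is cut or padded to $\lfloor\eta\ell\rfloor$ bits. From the counts, the decoder recovers every $\pi_j$, $k_j$ and flag. In each unflagged frame, it chooses the codeword of maximum empirical mutual information with the $K$ output blocks.

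*5) Choice of Parameters:* Lemma 4 shows that this code works once $\ell\ge\ell_0(m,\eta)$. At blocklength $n$, let $r$ be the largest integer with $r!\le\sqrt n$ and $\ell_0(r!,1/r)\le n/2$. Use trees of depth $M=r!$, with $\eta=1/r$ and $s=n/r$. Let $w$ be the least multiple of $M$ that is at least $n/\sqrt r$.

*Theorem 2:* The random-scale protocol is valid and satisfies (11) for all $m$, $\nu$ and $\delta$.

*Proof:* Since $r\to\infty$, we have $\sqrt n\le s=o(w)$ and $w=o(n)$. Let $\epsilon'$ be the part of $\epsilon$ in the window.

1) By Lemma 1, the strategy is valid.

2) By Lemmas 2 and 4, $L_n\ge\ell(F_M(\epsilon')-1/r)$ with probability tending to one, uniformly over sequences of margin $\nu$.

3) Once $r\ge m$, each $M$-block of the window is a union of $m$-blocks of $\epsilon^n$. An optimal partition for $F_M(\epsilon')$ induces a partition of these $m$-blocks. The other $m$-blocks cover at most $2w+M$ slots and form one more group. Applying Lemma 5 to each induced group gives
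$$nF_m(\epsilon^n)\le\ell F_M(\epsilon')+(2w+2M)C^*.$$

The last term is $o(n)$, which proves (11). ∎

*Theorem 3:* For a stationary ergodic process, the random-scale protocol achieves $\sup_mC_m(\mathbb E[\phi(\epsilon^m)])$ on almost every realization.

*Proof:* By Theorem 2, the protocol achieves $\sup_M\liminf_nF_M(\epsilon^n)$ on every sequence. Lemma 6 completes the proof. ∎

Lemmas 4 to 6 are proved in Appendix II.

## IV. CONVERSE

The next theorem bounds the rate whenever the past says little about the next block beyond a prescribed forecast.

*Theorem 4:* Fix a valid strategy and $m,\nu,\delta$. There are $\zeta>0$ and $n_0$, depending on the strategy only through $\beta_\nu$, for which the following holds. Let $n\ge n_0$, and let $\epsilon^n$ be a random sequence of margin $\nu$, independent of $W$, with $m$-blocks $b_1,\dots,b_B$. Suppose that deterministic $q_1,\dots,q_B\in\mathcal Q_{m,\nu}$ satisfy

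$$\frac1B\sum_{t=1}^B\mathbb E\,|\tilde q_t-q_t|\le\zeta,\qquad\text{where }\tilde q_t=\mathbb E[\phi(b_t)\mid b_1,\dots,b_{t-1}].\tag{18}$$

Then, whenever $\Lambda\ge\lambda_1\ge\dots\ge\lambda_B\ge0$,

$$\mathbb E[L_n]\le m\sum_{t=1}^B\Psi(q_t,\lambda_t)+\delta n.\tag{19}$$

*Proof:* The pair $(Y^n,L_n)$ determines the first $L_n$ bits of $W$. Hence $H(W|Y^n)\le\log(N+1)+N-\mathbb E[L_n]$, that is,

$$\mathbb E[L_n]\le I(W;Y^n)+\log(N+1).\tag{20}$$

Let $\mathcal H_t$ consist of $W$ and all interference vectors, ARQs and outputs before block $t$. It determines the tree $U_t$ that the encoder runs in block $t$. Let $\pi_t$ be the distribution of $U_t$. Write $Y^{(t)}$ for the outputs of the block and $z_t$ for its expected surplus.

Given $\mathcal H_t$, the block $b_t$ has the same law as it has given $b_1,\dots,b_{t-1}$. Its ARQs therefore have conditional law $\tilde q_t(\cdot|U_t)$. Replacing $\tilde q_t$ by $q_t$ moves the conditional law of $Y^{(t)}$ by $O(|\tilde q_t-q_t|)$. It moves the unconditional law and $z_t$ by $O(d_t)$, where $d_t=\mathbb E|\tilde q_t-q_t|$.

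Entropy on a finite simplex has a concave modulus of continuity. So there is a concave nondecreasing $\omega$ with $\omega(0+)=0$, depending only on $m$ and the alphabets, such that

$$I(\mathcal H_t;Y^{(t)})\le mI(\pi_t,q_t)+\omega(d_t),\qquad z_t\le mG(\pi_t,q_t)+\omega(d_t).\tag{21}$$

The chain rule gives $I(W;Y^n)\le\sum_tI(\mathcal H_t;Y^{(t)})+m\log|\mathcal Y|$. By (8), (21) and Jensen's inequality,

$$I(W;Y^n)\le m\sum_t\Psi(q_t,\lambda_t)-\sum_t\lambda_tz_t+(1+\Lambda)B\,\omega(\zeta)+m\log|\mathcal Y|.\tag{22}$$

Validity gives $\mathbb E[S_k]\ge-k\beta_\nu(k)$. Summing by parts, with $\lambda_{B+1}=0$,

$$\sum_t\lambda_tz_t=\sum_t(\lambda_t-\lambda_{t+1})\,\mathbb E[S_{mt}]\ge-\Lambda\max_{k\le n}k\beta_\nu(k)=-o(n).\tag{23}$$

Combine (20), (22) and (23), taking $\zeta$ small and $n_0$ large. ∎

*Proof of Proposition 1:* Apply Theorem 4 with $m=1$ and $q_t=\epsilon_t$, using the optimal multipliers of Lemma 7. Every valid strategy then has $\mathbb E[L_n]\le nV(\epsilon^n)+o(n)$. If $R$ qualifies in the definition of $R_{\rm IB}$, it follows that $(1-\delta)(R-\delta)\le\liminf_nV(\epsilon^n)$ for every small $\delta>0$. Theorem 1 gives the reverse inequality. ∎

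*Proof of Proposition 2:* Theorem 2 gives (11). For (12), cover $\mathcal Q_{m,\nu}$ by finitely many convex sets, say $J$ of them, on each of which $C_m$ varies by at most $\delta/2$. This is possible by Lemma 7.

Start from an optimal partition in (9). Assign each group to a set containing its average signature, and merge the groups assigned to the same set. This leaves at most $J$ groups and raises the sum in (9) by at most $\delta/2$.

For each group, Lemma 7 provides $\lambda_{\mathcal B}\in[0,\Lambda]$ with $\Psi(q_{\mathcal B},\lambda_{\mathcal B})=C_m(q_{\mathcal B})$. Arrange the groups in order of nonincreasing $\lambda_{\mathcal B}$, and shuffle each group uniformly and independently. In the positions of group $\mathcal B$, put $q_t=q_{\mathcal B}$ and $\lambda_t=\lambda_{\mathcal B}$.

When $k$ blocks of the current group remain, $\tilde q_t$ is the average signature of a uniformly random $k$-subset of the group. Each of its $d=2^m|\mathcal U_m|$ entries has variance at most $1/k$, so $\mathbb E|\tilde q_t-q_t|\le\sqrt{d/k}$. The left side of (18) is therefore at most $2J\sqrt{d/B}$, which tends to zero. Theorem 4, applied with $\delta/2$, gives (12) on average over the rearrangements, and hence for one of them. ∎

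*Proof of Proposition 3:* View a whole code of blocklength $n$ as a random tree of depth $n$, with distribution $\pi$. Let $q=\mathbb E[\phi(\epsilon^n)]$. Then $I(W;Y^n)=nI(\pi,q)$, and validity gives $G(\pi,q)\ge-\beta_\nu(n)$. By Lemma 7 and (20),

$$\frac{\mathbb E[L_n]}n\le C_n\big(\mathbb E[\phi(\epsilon^n)]\big)+\Lambda\beta_\nu(n)+\frac{\log(N+1)}n.\tag{24}$$

Apply this to the random-scale protocol. Theorem 3 and Fatou's lemma show that the supremum of the sequence in (13) is at most its lower limit. So the limit exists and equals the supremum, and (24) is the claimed converse. ∎

*Proof of Proposition 4:* Let $e^{(c)}$ have entry $\epsilon_0$ at $x_{\rm off}$ and $\epsilon_0+(1-\epsilon_0)c$ elsewhere. Then

$$G(p,e^{(c)})=(1-\epsilon_0)\big(\rho-c\,(1-p(x_{\rm off}))\big),\qquad C(e^{(c)})=C_{\rm d}(\rho/c).$$

Every average of allowed vectors is entrywise at most $e^{(1)}$, so $F_1\ge C_{\rm d}(\rho)$. The constant sequence $e^{(1)}$ has $R_{\rm IB}=C_{\rm d}(\rho)$. This proves the first claim. Since $R_{\rm IB}\le C^*$, it also settles the case $C_{\rm d}(\rho)=C^*$.

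Suppose that $C_{\rm d}(\rho)<C^*$. By continuity, there is $\theta\in(0,1)$ with $C_{\rm d}(\rho/\theta)<C^*$. Let $\epsilon_i=e^{(c_i)}$, where the $c_i$ are independent and equal $1$ with probability $\theta$ and $1/(i+1)$ otherwise. Theorem 4, with $m=1$, $q_t=e^{(\theta)}$ and the corresponding constant multiplier, shows that every valid strategy has

$$\mathbb E[L_n]\le nC_{\rm d}(\rho/\theta)+o(n).\tag{25}$$

On the other hand, let $p_i$ attain $C_{\rm d}(\rho/\theta)$ when $c_i=1$, and let it attain $C^*$ otherwise. By the strong law of large numbers, $\sum_{i\le k}G(p_i,\epsilon_i)\ge-o(k)$ almost surely. Lemma 7 and summation by parts, as in (23), give $nV(\epsilon^n)\ge\sum_{i\le n}I(p_i)-o(n)$. Hence, almost surely,

$$R_{\rm IB}(\epsilon)\ge(1-\theta)C^*+\theta\,C_{\rm d}(\rho/\theta)>C_{\rm d}(\rho/\theta).\tag{26}$$

By Fatou's lemma, a strategy achieving $R_{\rm IB}$ on every realization would violate (25). ∎

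## V. EXAMPLES

### A. The Effect of Order

We return to Example 1. A slot with duty cycle $t$ carries at most $t$ bits, with equality when the transmit symbols are equiprobable. Thus $C(c)=\min\{1,1/(4c)\}$. Let $\bar c$ be the average of $c_1,\dots,c_n$. Since $t\le1-c+ct$ for $c,t\in[0,1]$,

$$V(\epsilon^n)\le5/4-\bar c.\tag{27}$$

In the periodic case, the radio can use every harmless slot and three quarters of the harmful ones. So $F_3\ge11/12$, which matches (27).

In the independent case, Theorems 3 and 4 with $m=1$ give $C_\infty=C(1/3)=3/4$. The argument for (26), together with (27), gives $R_{\rm IB}=11/12$ almost surely.

For an arbitrary arrangement, the inequality $C(c)\ge1-c$ gives $F_1\ge2/3$. Equality holds for the partition with one group containing all the harmful slots and equally many harmless ones, and a second group containing the rest. Hence the formula of [1], evaluated at the time average, cannot be guaranteed.

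Now allow all sequences $c_i\in[0,1]$. We have $C(c)\ge\frac{16}{25}(\frac54-c)$, so (27) gives $F_1\ge\frac{16}{25}V$. The random-scale protocol therefore achieves $\frac{16}{25}R_{\rm IB}$ on every such sequence. No strategy guarantees a larger fraction, because for $\theta=5/8$ the rates in (25) and (26) are $2/5$ and $5/8$.

### B. The Worst-Case Rate

*Example 2:* Consider the noiseless channel with one silent symbol and $P$ transmit symbols [1, Example 1], and let $\rho\le P/(P+1)$. The guarantee stated in [1] for time-varying interference is $\rho\log(P+1)$. Proposition 4 replaces it by the optimal guarantee

$$C_{\rm d}(\rho)=h_2(\rho)+\rho\log P,$$

where $h_2$ is the binary entropy. For $P=1$ and $\rho=0.1$, the guarantee rises from $0.1$ to about $0.469$ bits per slot. The ratio of the two is unbounded as $\rho\to0$.

## VI. DISCUSSION

Periodic readaptation, as proposed in [1], is optimal in the senses of Propositions 2 and 3 once the period is randomized and the code letters are trees. We close with one refinement and two open problems.

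### A. Exponential Protection of the Primary

Lemma 1 gives a bound that decays exponentially in $\sqrt k$. If $\nu$ is known, one may design for the target $R_{\rm p}+\gamma$ with $0<\gamma<\nu$. Lemma 1 with $a=\gamma k$ then gives

$$\mathbb P(S_k\le0)\le(\nu-\gamma)^{-2}e^{-4\gamma(\nu-\gamma)k}.$$

Mixing each input distribution with silence, with weight $\gamma/\nu$, shows that $V$ and $C_m$ retain at least the fraction $1-\gamma/\nu$ of their values.

### B. Speed of Convergence

The results are asymptotic, and the blocklengths required by the random-scale protocol are very large. We have not determined the optimal speed of convergence in (11).

### C. Guarantees That Depend on Order

Proposition 2 does not prevent a strategy from doing better on some arrangements than $F_m$. In particular, the largest fraction of $R_{\rm IB}$ that one strategy can guarantee was found above only for Example 1. It remains open for a general channel.

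## APPENDIX I. PROOF OF THEOREM 1

We realize the ARQs as $A_i=\tau_i(X_i)$, where the table entries $\tau_i(x)$ are independent Bernoulli$(1-\epsilon_{x,i})$ variables.

### A. Primary Meets Rate Target

*Lemma 1:* Suppose the encoder obeys (14). For every sequence of margin $\nu$, every $k\ge1$ and every $a\ge0$,

$$\mathbb P(S_k\le-a)\le\nu^{-2}\exp(-\nu^2\sqrt k-4\nu a).$$

*Proof:* Let $j\le k$ be the last slot with $S_{j-1}\ge\sqrt j+1$, or $j=0$ if there is none. Then $S_j\ge\sqrt j$, and slots $j+1,\dots,k$ are silent. So $S_k\le-a$ implies that, for some $0\le j<k$,

$$\sum_{i=j+1}^k(\tau_i(x_{\rm off})-R_{\rm p})\le-a-\sqrt j.$$

For fixed $j$, this sum has $r=k-j$ independent terms, each with mean at least $\nu$. Hoeffding's inequality bounds the probability by

$$\exp\big(-2(a+\sqrt j+\nu r)^2/r\big)\le\exp\big(-4\nu a-4\nu\sqrt j-2\nu^2r\big).$$

Now use $4\nu\sqrt j+\nu^2r\ge\nu^2\sqrt k$ and $\sum_{r\ge1}e^{-\nu^2r}\le\nu^{-2}$. ∎

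### B. Removing the Assistance

*Lemma 2:* Let $\sqrt n\le s=o(w)$ and $w=o(n)$. For each large $n$, take an assisted code of length $n-2w$ whose note has at most $s$ bits. The wrapper can be chosen so that, for every $\nu>0$,

$$\mathbb P(L_n<j)\le\mathbb P(L<j\text{ or }D>s)+o(1),$$

uniformly in $j$ and in sequences of margin $\nu$. The probability on the right refers to the assisted code run on the window.

*Proof:* It suffices to consider integers $0\le j\le N+1$. Let $P(z,\tau,j)$ be the conditional probability of $\{L<j\text{ or }D>s\}$ given $Z=z$ and the table $\tau$ on the window. It does not depend on $\epsilon$.

Draw a list of $2^{\lceil2\log n\rceil}\ge n^2$ independent copies of $Z$. For fixed $(\tau,j)$, Hoeffding's inequality shows that the list average of $P(z,\tau,j)$ exceeds $\mathbb E[P(Z,\tau,j)]+n^{-1/4}$ with probability at most $e^{-2n^{3/2}}$. There are at most $2^{|\mathcal X|n}(N+2)$ pairs $(\tau,j)$. So for large $n$, some list has no such excess for any pair. Fix that list.

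The index bits are disjoint from the message bits given to the assisted code. Averaging over $\tau$ shows that the list adds at most $n^{-1/4}$ to the failure probability, for every $\epsilon$.

By the channel coding theorem, the note and the index can be sent over $\Gamma$ in $t=O(s)$ slots with maximal error probability $o(1)$. For large $n$ we have $t\le w$. For the finitely many other $n$, use the silent code.

Run Table I without the guard. Except with probability $o(1)$, we have $S_w\ge\nu w/2$, and the note and index are decoded correctly. If also $D\le s$, then every slot $k$ in the second and third rows of the table satisfies

$$S_{k-1}\ge\nu w/2-s-t\ge\sqrt n+1$$

for large $n$. On this event the guard would change no input, and $L_n\ge L$. ∎

### C. Rate Analysis

*Lemma 3:* On the given sequence, the assisted code of Section III-B has $D\le s$ and $L\ge nV(\epsilon^n)-O(n^{3/4})$ with probability tending to one.

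*Proof:* Averaged over the codebook, the ARQs are independent, and every partial surplus has nonnegative mean. Kolmogorov's inequality gives $\mathbb P(D>s)\le n/s^2\to0$.

The information density of the sent codeword has mean $\ell V'$. Its terms are independent, with variances bounded in terms of $|\mathcal Y|$. By Chebyshev's inequality, it misses the threshold with probability $O(n/s^2)$. By Markov's inequality, each other codeword passes with probability at most $2^{-\ell V'+s/2}$. So some other codeword passes with probability at most $2^{-s/2}$.

It remains to compare $V'$ with $V(\epsilon^n)$. Extend the optimal multipliers of Lemma 7 for the window by $\Lambda$ on the left and by $0$ on the right. Since $\Psi\le C^*+\Lambda$, this gives $nV(\epsilon^n)\le\ell V'+2w(C^*+\Lambda)$. ∎

## APPENDIX II. PROOFS OF THEOREMS 2 AND 3

### A. Decoder Error and Rate Analysis

*Lemma 4:* There is $\ell_0(m,\eta)$, independent of the margin, such that for $\ell\ge\ell_0(m,\eta)$ and every $\epsilon^\ell$, the assisted code of Section III-C satisfies

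$$\mathbb P\big(L<\ell(F_m(\epsilon^\ell)-\eta)\ \text{ or }\ D>\eta\ell\big)\le\eta.$$

*Proof:* Throughout, $m$ and $\eta$ are fixed, and all asymptotic terms are uniform in $\epsilon^\ell$. There are at most $\sqrt\ell$ frames. Each frame, and the unused tail, has $O(\sqrt\ell)$ slots. The message is long enough because $\sum_jk_j\le\ell C^*$.

Let $q_j$ be the average signature of frame $j$. Call the frame *steady* if $j\ge2$ and $|q_j-q_{j-1}|\le\sigma$. By Lemma 8, the expected fraction of unsteady frames is at most $\alpha^2$. So with probability at least $1-\alpha$, this fraction is at most $\alpha$.

Condition on $h$, the message and everything before frame $j$. The $K$ triples (tree, ARQs, outputs) of the frame are independent, and the average of their laws is (7) for $(\pi_j,q_j)$. By Hoeffding's inequality, any given entry of their joint type deviates from this law by more than $\ell^{-1/8}$ with probability at most $2e^{-2\ell^{1/4}}$.

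Each unsent codeword is i.i.d. and independent of the outputs. By the method of types [15], its empirical mutual information with them is at least $v$ with probability at most $(K+1)^{|\mathcal U_m||\mathcal Y|^m}2^{-Kv}$.

Take union bounds, and recall that $\pi_j(u)\ge\alpha/|\mathcal U_m|$. With probability $1-o(1)$, the following hold in every frame:

(a) $|\hat q_j-q_j|\le\sigma$.

(b) The surplus gained in the frame is at least $mK(G(\pi_j,q_j)-\alpha)$.

(c) The sent codeword has empirical mutual information at least $m(I(\pi_j,q_j)-\alpha)$.

(d) Every other codeword has empirical mutual information below $k_j/K+m\alpha$.

Assume these properties, and assume that at most a fraction $\alpha$ of the frames are unsteady. For large $\ell$, this has probability at least $1-\eta$.

*The note fits.* By (a), steady frames are unflagged. The counts take $O(\sqrt\ell\log\ell)$ bits, and the flagged frames carry at most $\alpha C^*\ell$ bits. The total is at most $\lfloor\eta\ell\rfloor$ for large $\ell$.

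*Decoding is correct.* In an unflagged frame, (a) gives $|q_j-\hat q_{j-1}|\le4\sigma$, so (15) applies. If $k_j>0$, then by (c) and (17) the sent codeword has empirical mutual information at least

$$m\big(I(\pi_j,\hat q_{j-1})-2\alpha\big)\ge k_j/K+m\alpha.$$

By (d), it is decoded correctly. Hence $L\ge\sum_jk_j$.

*The rate is large.* In an unflagged frame, (15) shows that a maximizer for $C_m(q_j)$ is feasible in (16). Thus $I(\pi_j^*,\hat q_{j-1})\ge C_m(q_j)-\alpha$. By concavity in $\pi$,

$$k_j\ge mK\big(C_m(q_j)-(4+C^*)\alpha\big)-1.$$

The frames and the unused blocks form a partition in (9), so $\sum_jmKC_m(q_j)\ge\ell F_m(\epsilon^\ell)-o(\ell)$. The flagged frames contribute at most $\alpha C^*\ell$ to this sum. Therefore

$$L\ge\ell F_m(\epsilon^\ell)-(4+2C^*)\alpha\ell-o(\ell)\ge\ell(F_m(\epsilon^\ell)-\eta).$$

*The deficit is small.* In an unflagged frame, $G(\pi_j^*,q_j)\ge-2\alpha$, and so $G(\pi_j,q_j)\ge-3\alpha$. By (b), the frame loses at most $4\alpha mK$. The flagged frames lose at most $\alpha\ell$ in total. An unfinished frame and the tail lose $O(\sqrt\ell)$. Hence $D\le5\alpha\ell+O(\sqrt\ell)\le\eta\ell$. ∎

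### B. Comparing Tree Depths

*Lemma 5:* Fix $k$ disjoint intervals of length $m$ in $\{1,\dots,M\}$. For an $M$-block $b$, let $\psi(b)$ be the average signature of its restrictions to these intervals. For a group $\mathcal B$ of $M$-blocks, let $\psi_{\mathcal B}$ be the average of $\psi(b)$ over the group. Then

$$C_M(q_{\mathcal B})\ge\frac{km}M\,C_m(\psi_{\mathcal B}).$$

*Proof:* Let $\pi$ attain $C_m(\psi_{\mathcal B})$. Form a tree $U$ of depth $M$ by running independent trees $U_1,\dots,U_k\sim\pi$ in the intervals and staying silent elsewhere. Draw the block uniformly from $\mathcal B$, independently of $U$.

Let $q^{(t)}$ be the group's average signature on interval $t$, so that the $q^{(t)}$ average to $\psi_{\mathcal B}$. Silent slots have positive expected surplus, so $\mathbb E[S_M]\ge km\,G(\pi,\psi_{\mathcal B})\ge0$. By independence of the $U_t$ and convexity of $I$ in the channel,

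$$I(U;Y^M)\ge\sum_tI(U_t;Y^M)\ge m\sum_tI(\pi,q^{(t)})\ge km\,I(\pi,\psi_{\mathcal B}).\qquad∎$$

### C. Ergodic Interference

*Lemma 6:* Let $\epsilon$ be stationary and ergodic, fix $m$, and put $\bar q=\mathbb E[\phi(\epsilon^m)]$. Almost surely, $\sup_M\liminf_nF_M(\epsilon^n)\ge C_m(\bar q)$.

*Proof:* Let $T$ be the shift and let $\Phi=\phi(\epsilon^m)$. Since $T^m$ need not be ergodic, we use intervals at every offset modulo $m$.

Take $M=m(km+1)$, and split an $M$-block into $m$ segments. Each segment consists of $k$ intervals of length $m$ followed by one spare slot. For the first $M$-block, the average signature over these $km$ intervals is

$$\psi_k=\frac1m\sum_{t=0}^{m-1}\frac1k\sum_{i=0}^{k-1}\Phi\circ T^{\,t+m(tk+i)}.$$

By the mean ergodic theorem, $k^{-1}\sum_{i<k}\Phi\circ T^{mi}$ converges in $L^1$ to a $T^m$-invariant limit $\Phi^*$. Hence $\psi_k$ converges in $L^1$ to $m^{-1}\sum_{t<m}\Phi^*\circ T^t$. This limit is $T$-invariant, so it equals $\bar q$.

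By Birkhoff's theorem for $T^M$, the average of $|\psi_k(b)-\bar q|$ over successive $M$-blocks has an almost sure limit $\Delta_k$, and $\mathbb E[\Delta_k]=\mathbb E|\psi_k-\bar q|\to0$. By Fatou's lemma, $\liminf_k\Delta_k=0$ almost surely.

Since $C_m$ is bounded and continuous, for each $\delta>0$ there is $c_\delta$ with $C_m(q)\ge C_m(\bar q)-\delta-c_\delta|q-\bar q|$ on $\mathcal Q_{m,\nu}$. Apply this and Lemma 5 to each group of any partition. The triangle inequality gives

$$\liminf_nF_M(\epsilon^n)\ge\frac{km}{km+1}\big(C_m(\bar q)-\delta-c_\delta\Delta_k\big).$$

Let $k\to\infty$ along a subsequence on which $\Delta_k\to0$, and then let $\delta\to0$. ∎

## APPENDIX III. TECHNICAL LEMMAS

### A. Monotone Multipliers

*Lemma 7:* For $q_1,\dots,q_B\in\mathcal Q_{m,\nu}$,

$$\max\Big\{\sum_tI(\pi_t,q_t):\sum_{t\le k}G(\pi_t,q_t)\ge0\ \text{ for all }k\le B\Big\}=\min_{\Lambda\ge\lambda_1\ge\dots\ge\lambda_B\ge0}\ \sum_t\Psi(q_t,\lambda_t).$$

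In particular, $C_m(q)=\min_{0\le\lambda\le\Lambda}\Psi(q,\lambda)$, and $C_m$ is continuous on $\mathcal Q_{m,\nu}$.

*Proof:* The objective is concave, the constraints are affine, and silence is strictly feasible. So strong duality holds, and optimal multipliers $\mu_k\ge0$ exist. Setting $\lambda_t=\sum_{k\ge t}\mu_k$ gives the formula without the upper bound $\Lambda$.

A maximizer for $\Psi(q,\Lambda)$ has $I+\Lambda G\ge\Lambda\nu=C^*$, by comparison with silence. It therefore has $G\ge0$. Hence $\Psi(q,\lambda)\ge\Psi(q,\Lambda)$ for $\lambda\ge\Lambda$, and each $\lambda_t$ may be replaced by $\min\{\lambda_t,\Lambda\}$.

Continuity follows because maxima and minima of jointly continuous functions over fixed compact sets are continuous. ∎

### B. Most Scales Are Steady

The following is a vector form of the local repetition lemma [13, Lemma 11].

*Lemma 8:* Let $\phi_1,\dots,\phi_B\in[0,1]^d$, where $K_0\kappa^\kappa$ divides $B$. Draw $h$ uniformly from $\{0,\dots,\kappa-1\}$, and let $q_1,q_2,\dots$ be the averages over consecutive frames of $K_0\kappa^h$ vectors. The expected fraction of indices $j$ with $j=1$ or $|q_j-q_{j-1}|>\sigma$ is at most $(1+8d/\sigma^2)/\kappa$.

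*Proof:* For $0\le h\le\kappa$, let $E_h\in[0,d]$ be the mean of $|q_j|^2$ over the frames of level $h$. Each frame of level $h+1$ is the parent of $\kappa$ frames of level $h$. The mean squared distance from a level-$h$ average to its parent's average is $E_h-E_{h+1}$. These differences telescope, so their mean over $h$ is at most $d/\kappa$.

By Markov's inequality, the expected fraction of frames farther than $\sigma/2$ from their parent is at most $4d/(\kappa\sigma^2)$. If an index is counted in the statement, then either its frame is a first child, or that frame or its predecessor is farther than $\sigma/2$ from their common parent. First children make up a fraction $1/\kappa$ of the frames. ∎
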